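\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\Dc}{\mathscr{D}}
\newcommand{\Cc}{\mathscr{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A short proof of the Lieb-Thirring inequality for anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the Lieb-Thirring inequality for anyons
of Lundholm and Solovej. The plane is bisected, according to the
positions of the particles, until no cell holds more than two of them.
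This reduces the many-anyon problem directly to one or two particles in
a rectangle, and removes the need both for an $n$-particle local
exclusion principle and for a covering adapted to the density. The proof
applies to every statistics parameter $\alpha$ and gives the kinetic
energy inequality with the constant $|\sin(\pi\alpha/2)|/44$.
\end{abstract}

\section{Introduction}

When two identical particles in the plane trade places by a half turn
around each other, their wave function may acquire an arbitrary phase
$e^{i\pi\alpha}$ \cite{LM,GMS,W}. Such particles are known as
\emph{anyons}, with bosons and fermions as the cases $\alpha=0$ and
$\alpha=1$. A state of $N$ anyons can be described by a normalized
symmetric function $u$ of the configuration
$x=(\bx_1,\ldots,\bx_N)\in\R^{2N}$, the phase being produced by an
Aharonov-Bohm flux attached to each particle. Its kinetic energy and
one-particle density are
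$$
  T := \sum_{j=1}^N \int_{\R^{2N}} |D_j u|^2\,dx, \qquad
  \rho(\bx) := N\int_{\R^{2(N-1)}} |u(\bx,x')|^2\,dx',
$$
where $D_j$ is the magnetic derivative \eqref{D} below.

For fermions, Lieb and Thirring \cite{LT} showed that $T$ dominates an
integral of a power of $\rho$, which in the plane is $\int\rho^2$, with
a constant independent of $N$. For bosons this fails, as product states
show. Between these two cases there is no reduction to a one-particle
operator, and the usual spectral proofs are not available.

Lundholm and Solovej \cite[Theorem~1]{LS13} nevertheless proved that
\begin{equation}\label{LS}
  T \ \ge\ \frac{C_{\mathrm K}}{\nu^2}\int_{\R^2}\rho^2,
  \qquad
  T+\int_{\R^2}V\rho \ \ge\ -\nu^2 C_{\mathrm{LT}}\int_{\R^2}V_-^2,
\end{equation}
with universal constants, whenever $\alpha=\mu/\nu$ is a reduced
fraction with odd numerator. They later gave the value
$C_{\mathrm K}=10^{-4}$ \cite[Theorem~16]{LS14}. Larson and Lundholm
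\cite{LL} replaced $\nu^2$ by $\nu$. Lundholm and Seiringer
\cite[Theorem~2.2]{LSe} then removed the arithmetic condition, with a
kinetic constant proportional to $\dist(\alpha,2\Z)$.

These proofs share a local strategy which goes back to Dyson and Lenard
\cite{DL}. One first shows that $n$ anyons in a square have Neumann
energy at least of order $n-1$, for every $n$. In \cite{LS13,LL} this is
done by following the flux enclosed by each exchange loop, and in
\cite{LSe} by an induction on $n$ based on separate spectral estimates
for two, three and four particles. The bound is then rewritten in terms
of $\rho$ and combined with a local uncertainty principle. Finally the
local estimates are summed by means of a covering adapted to $\rho$.
This last step was simplified by Lundholm, Nam and Portmann \cite{LNP},
and again, in the fermionic setting, by Nam \cite{Nam}, who used the
Besicovitch covering lemma.

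Here we let the partition of the plane depend on the
\emph{configuration} $x$ instead of on the density. We then never meet
more than two particles at a time, and the $n$-particle bound, its
reformulation and the covering argument are all replaced by one short
geometric observation (Lemma~\ref{lem:cells}). The result is the
following.

\begin{thm}\label{thm:main}
Let $\alpha\in\R\setminus2\Z$ and $\sigma:=|\sin(\pi\alpha/2)|$.
For every $N\ge1$ and every normalized $N$-anyon wave function $u$ in
the form domain $\Dc^N_\alpha$ of $\sum_j D_j^2$,
\begin{equation}\label{kinetic}
  T \ \ge\ \frac{\sigma}{44}\int_{\R^2}\rho(\bx)^2\,d\bx .
\end{equation}
Consequently, for every real-valued potential $V$ with
$V_-:=\max\{-V,0\}\in L^2(\R^2)$,
\begin{equation}\label{potential}
  \sum_{j=1}^N\int_{\R^{2N}}\left(|D_ju|^2+V(\bx_j)|u|^2\right)dx
  \ \ge\ -\frac{11}{\sigma}\int_{\R^2}V_-(\bx)^2\,d\bx .
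\end{equation}
\end{thm}

Concavity of the sine gives $\sigma\ge\dist(\alpha,2\Z)$. If
$\alpha=\mu/\nu$ with $\mu$ odd, then
$|\alpha-2n|=|\mu-2n\nu|/\nu\ge1/\nu$ for all $n\in\Z$.
Theorem~\ref{thm:main} therefore contains \eqref{LS}, with
$C_{\mathrm K}=1/44$, $C_{\mathrm{LT}}=11$ and $\nu$ in place of
$\nu^2$. It also contains the $N$-dependent version
\cite[Theorem~11]{LS13}, whose statistics factor $C_{\alpha,N}^2$ is at
most $\dist(\alpha,2\Z)$, and the inequality of Lundholm and Seiringer.
Their upper bound \cite[Theorem~2.1]{LSe} shows that the order of the
constant as $\alpha\to0$ is optimal. What is new here is the proof,
together with the numerical constant.

Several of the ingredients are borrowed. The use of the relative
coordinate of a pair, in which symmetry and flux together give a Hardy
inequality, and the removal of exterior fluxes by a gauge
transformation, are from \cite{LS13}. The closest earlier work is
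\cite{LSe}, which uses Neumann bracketing over a fixed partition, and to
which we owe the insight that two-particle repulsion and scaling are
enough; see also \cite{LLN}. Bisection with a stopping rule is the
classical device of Calder\'on and Zygmund, and appears in connection
with the stability of matter in \cite{F}. Our intermediate bound
\eqref{exclusion} is a relative of the fermionic estimates in terms of
nearest-neighbor distances \cite{DL,FL,LY}, for which we refer to
\cite{S,V} in two dimensions. None of these results is assumed. Besides
calculus and basic integration theory we use only Hardy's
one-dimensional inequality \eqref{Hardy1d}.

Section~2 sets up the notation and the bisection. In Section~3 we prove
a magnetic Hardy inequality on rectangles, and in Section~4 we derive
from it an exclusion bound for the kinetic energy. Section~5 adds the
uncertainty principle and completes the proof.

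\section{Preliminaries}

\subsection{Notation}

For $\br=(s,t)\ne0$ let $\ba(\br):=(-t,s)/|\br|^2$, which is the
gradient of any local branch of the polar angle $\arg\br$. The magnetic
derivatives are
\begin{equation}\label{D}
  D_j := -i\nabla_j+\alpha\sum_{k\ne j}\ba(\bx_j-\bx_k).
\end{equation}
Superscripts, as in $D_j^{(1)}$ and $D_j^{(2)}$, denote Cartesian
components. Let $\Cc^N$ be the space of smooth symmetric functions on
$\R^{2N}$ whose support is compact and avoids the diagonals
$\{\bx_j=\bx_k\}$, $j\ne k$. As in \cite{LS13}, the form domain
$\Dc^N_\alpha$ is the closure of $\Cc^N$ in the norm
$(\|u\|_2^2+T)^{1/2}$.

By a \emph{tile} we mean a rectangle $Q=[s_0,s_1)\times[t_0,t_1)$ whose
longer side is $\sqrt2$ times its shorter side, like a sheet of A4
paper. We write $\ell(Q)$ for the length of its diagonal. To
\emph{halve} $Q$ is to cut it through the midpoints of its longer sides.
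This gives two tiles, each with diagonal $\ell(Q)/\sqrt2$.

Until the approximation argument at the end of Section~5, we fix a
normalized $u\in\Cc^N$ and a tile $Q_0$ so large that $u$ is supported
in $Q_0^N$.

\subsection{The cells of a configuration}

Let $X$ be the set of configurations in $Q_0^N$ in which no three
particles coincide; it has full measure in $Q_0^N$. Given $x\in X$, we
start from $Q_0$ and repeat the following step:
\begin{center}
  \emph{halve every tile that contains three or more particles.}
\end{center}
The process stops, because a sufficiently small tile cannot contain
three of the particles. It leaves a finite partition of $Q_0$ into
tiles, the \emph{cells} of $x$, each containing at most two particles.
Let $Q_j(x)$ be the cell containing $\bx_j$, and put
$\ell_j(x):=\ell(Q_j(x))$. We call $(j,k)$ a \emph{pair} of $x$ if $j<k$
and $Q_j(x)=Q_k(x)$. No particle belongs to two pairs.

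\begin{lem}[Cells]\label{lem:cells}
\textup{(a)} The distinct sets among the \emph{blocks}
$B(x):=Q_1(x)\times\cdots\times Q_N(x)$, $x\in X$, form a countable
partition of $X$, and the cells are the same for all configurations in a
block.

\textup{(b)} If $N\ge2$, then for every $x\in X$
\begin{equation}\label{counting}
  \sum_{j=1}^N\frac1{\ell_j(x)^2}
  \ \le\ 4\sum_{\textup{pairs }(j,k)}\frac1{\ell_j(x)^2}.
\end{equation}
\end{lem}

\begin{proof}
(a) Let $y\in B(x)$. Every tile that occurs in the process for $x$ is a
union of cells of $x$, so it contains $\by_j$ exactly when it contains
$\bx_j$. Hence $y\in X$, the process makes the same cuts for $y$ as for
$x$, and $B(y)=B(x)$. Thus blocks that meet are equal. They cover $X$
since $x\in B(x)$, and there are countably many of them since repeated
halving produces only countably many tiles.

(b) Give a tile $Q$ the weight $0$, $-\ell(Q)^{-2}$ or $2\ell(Q)^{-2}$,
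according as it contains no particle, one particle, or at least two.
When a tile $Q$ with three or more particles is halved, one of the
halves receives at least two and has weight $4\ell(Q)^{-2}$. The other
half has weight at least $-2\ell(Q)^{-2}$. So the total weight never
decreases, and it is positive at the start. If $\Sigma_n$ denotes the
sum of $\ell(Q)^{-2}$ over the cells with exactly $n$ particles, we
conclude that $2\Sigma_2-\Sigma_1\ge0$. The left side of
\eqref{counting} is therefore $\Sigma_1+2\Sigma_2\le4\Sigma_2$.
\end{proof}

\section{A magnetic Hardy inequality on rectangles}

The relative motion of two anyons is that of a single particle, with an
even wave function, around a flux at the origin. In
\cite[Lemma~2]{LS13} this motion is analyzed along circles, which do not
reach the corners of a rectangle. We use paths parallel to the axes,
which do.

\begin{lem}[Relative Hardy inequality]\label{lem:Hardy}
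Let $S=(-p,p)\times(-q,q)$ and $D:=-i\nabla+\alpha\ba$. Suppose that
$v\in C^\infty(S)$ vanishes near the origin, that $v(-\br)=v(\br)$, and
that $Dv\in L^2(S)$. Then, with norms in $L^2(S)$,
\begin{equation}\label{Hardy}
  \sigma\,\big\|v/|\br|\big\| \ \le\ 2\,\|Dv\|,
\end{equation}
and
\begin{equation}\label{gap}
  \sigma\,\|v\|^2 \ \le\ 2(p^2+q^2)\,\|Dv\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Along a path $\gamma(\tau)$ in $S\setminus\{0\}$, with a continuous
choice $\theta(\tau)$ of the polar angle, we have
$$
  \frac{d}{d\tau}\left(e^{i\alpha\theta}v(\gamma)\right)
  = ie^{i\alpha\theta}\,\dot\gamma\cdot(Dv)(\gamma).
$$
For $\br=(s,t)\in S$ with $st\ne0$, integrate this along the two
segments $(s,t)\to(-s,t)\to(-s,-t)$. The angle changes by $\pm\pi$,
while $v$ has the same value at both ends. Since
$|e^{\pm i\pi\alpha}-1|=2\sigma$, we find
$\sigma|v(\br)|\le|s|F(\br)+|t|G(\br)$, where
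\begin{align*}
  F(s,t)&:=\frac1{2|s|}\int_{-|s|}^{|s|}\big|(D^{(1)}v)(s',t)\big|\,ds',\\
  G(s,t)&:=\frac1{2|t|}\int_{-|t|}^{|t|}\big|(D^{(2)}v)(-s,t')\big|\,dt'.
\end{align*}
By the Cauchy-Schwarz inequality, $\sigma^2|v|^2/|\br|^2\le F^2+G^2$.
Hardy's inequality \cite[Theorem~327]{HLP} states that, for $h\ge0$,
\begin{equation}\label{Hardy1d}
  \int_0^p\Big(\frac1s\int_0^s h\Big)^2ds \ \le\ 4\int_0^p h^2 .
\end{equation}
We apply it, for each $t$, to the even part of $|(D^{(1)}v)(\cdot,t)|$.
Taking the even part does not increase the $L^2$-norm, so
$\|F\|\le2\|D^{(1)}v\|$. In the same way $\|G\|\le2\|D^{(2)}v\|$, and
\eqref{Hardy} follows.

Next, consider a ray from the origin which leaves $S$ at distance $L$.
Since $\ba$ is perpendicular to the ray, $|\partial_rv|\le|Dv|$. As
$v(0)=0$, this gives $|v|^2\le2\int_0^L|v||Dv|\,dr$ at every point of
the ray in $S$, and hence
$$
  \int_0^L|v|^2\,r\,dr \ \le\ L^2\int_0^L\frac{|v|}{r}\,|Dv|\,r\,dr .
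$$
Using $L^2\le p^2+q^2$ and integrating over the direction of the ray, we
obtain $\|v\|^2\le(p^2+q^2)\,\|v/|\br|\|\,\|Dv\|$. Together with
\eqref{Hardy} this proves \eqref{gap}.
\end{proof}

\section{An exclusion principle for the kinetic energy}

We first bound the energy of two anyons which are alone in a tile.

\begin{lem}[Energy of a pair]\label{lem:pair}
Let $Q$ be a tile, let $j\ne k$, and fix all the other particles at
positions outside $Q$. Then
\begin{equation}\label{pair}
  \int_{Q\times Q}\left(|D_ju|^2+|D_ku|^2\right)d\bx_j\,d\bx_k
  \ \ge\ \frac{\sigma}{\ell(Q)^2}\int_{Q\times Q}|u|^2\,d\bx_j\,d\bx_k .
\end{equation}
\end{lem}

\begin{proof}
We may replace $Q$ by its interior. This set is convex and contains none
of the fixed particles, so
$\phi(\by):=\alpha\sum_{l\ne j,k}\arg(\by-\bx_l)$ has a smooth branch on
it. Write $\bx_j=\bR+\br$ and $\bx_k=\bR-\br$. For fixed $\bR\in Q$, the
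vector $\br$ ranges over $(Q-\bR)\cap(\bR-Q)$, which is a rectangle
$S=(-p,p)\times(-q,q)$ with $p^2+q^2\le\ell(Q)^2/4$. On $S$ define
$$
  v(\br):=e^{i\phi(\bR+\br)+i\phi(\bR-\br)}\,
  u(\ldots,\bR+\br,\ldots,\bR-\br,\ldots).
$$
Because $u\in\Cc^N$, this function is smooth, even, and zero near the
origin. From $\nabla_{\br}=\nabla_j-\nabla_k$ and
$\ba(2\br)-\ba(-2\br)=\ba(\br)$ we get
$$
  Dv=e^{i\phi(\bx_j)+i\phi(\bx_k)}\,(D_j-D_k)u,
$$
so that $|Dv|^2\le2(|D_ju|^2+|D_ku|^2)$. Now \eqref{gap} yields
$$
  \sigma\int_S|u|^2\,d\br
  \ \le\ \ell(Q)^2\int_S\left(|D_ju|^2+|D_ku|^2\right)d\br .
$$
Integration over $\bR$ gives \eqref{pair}, since the change of variables
has constant Jacobian.
\end{proof}

By Lemma~\ref{lem:cells}, the pairs carry enough energy to pay for the
unpaired particles as well.

\begin{prop}[Exclusion principle]\label{prop:exclusion}
If $N\ge2$, then
\begin{equation}\label{exclusion}
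  T \ \ge\ \frac{\sigma}{4}\int_X\sum_{j=1}^N
  \frac{|u(x)|^2}{\ell_j(x)^2}\,dx .
\end{equation}
\end{prop}

\begin{proof}
On a block $B=Q_1\times\cdots\times Q_N$ the pairs and the lengths
$\ell_j$ are constant. For a pair $(j,k)$, the variables
$(\bx_j,\bx_k)$ range over all of $Q_j\times Q_j$, and the other
particles stay outside $Q_j$. We may thus integrate \eqref{pair} over
the remaining variables. Since the pairs are disjoint,
$$
  \int_B\sum_{j=1}^N|D_ju|^2
  \ \ge\ \sum_{\textup{pairs }(j,k)}\frac{\sigma}{\ell_j^2}\int_B|u|^2
  \ \ge\ \frac{\sigma}{4}\sum_{j=1}^N\frac1{\ell_j^2}\int_B|u|^2,
$$
where the last step is \eqref{counting}. Summing over the blocks gives
\eqref{exclusion}.
\end{proof}

\section{The Lieb-Thirring inequality}

The remaining ingredient concerns one particle and does not involve the
statistics. It is a form of Ladyzhenskaya's inequality \cite{La}, and we
include the classical proof in order to have explicit constants.

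\begin{lem}[Uncertainty principle]\label{lem:uncertainty}
Let $Q$ be a tile and $0\le W\in L^2(Q)$. With all variables other than
$\bx_j$ fixed,
\begin{multline}\label{uncertainty}
  \int_Q W(\bx_j)|u|^2\,d\bx_j \\
  \le\ 4\int_Q|D_ju|^2\,d\bx_j
  +\left(\frac{9}{2\ell(Q)^2}+\frac14\int_QW^2\right)\int_Q|u|^2\,d\bx_j .
\end{multline}
\end{lem}

\begin{proof}
Write $Q=I_1\times I_2$. The side lengths $b_n:=|I_n|$ satisfy
$b_1^{-2}+b_2^{-2}=\frac92\ell(Q)^{-2}$. Regard $f:=|u|^2$ as a function
of $\bx_j=(s,t)$, and set $m:=\int_Qf$ and
$e_n:=\int_Q|D_j^{(n)}u|^2$. The vector potential is real, so
$\partial_nf=2\operatorname{Re}(i\bar u\,D_j^{(n)}u)$ and
$\int_Q|\partial_nf|\le2\sqrt{me_n}$. A function on an interval is at
most its mean plus its total variation, whence
$$
  f(s,t)\le\int_{I_1}\Big(\frac f{b_1}+|\partial_1f|\Big)(s',t)\,ds',
  \quad
  f(s,t)\le\int_{I_2}\Big(\frac f{b_2}+|\partial_2f|\Big)(s,t')\,dt'.
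$$
Multiplying these bounds and integrating over $Q$, we find
$$
  \int_Qf^2
  \ \le\ \prod_{n=1}^2\Big(\frac m{b_n}+2\sqrt{me_n}\Big)
  \ \le\ \frac12\sum_{n=1}^2\Big(\frac m{b_n}+2\sqrt{me_n}\Big)^2
  \ \le\ mE,
$$
where $E:=4(e_1+e_2)+\frac92\ell(Q)^{-2}m$. Therefore
$$
  \int_QWf\ \le\ \Big(mE\int_QW^2\Big)^{1/2}\ \le\ E+\frac m4\int_QW^2,
$$
which is \eqref{uncertainty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $u\in\Cc^N$, the density $\rho$ is bounded and has compact
support. On each block $Q_1\times\cdots\times Q_N$ we apply
\eqref{uncertainty} with $Q=Q_j$ and $W=\rho$, and integrate over the
other variables. No cell occurs more than twice among $Q_1,\ldots,Q_N$,
so
$$
  \sum_{j=1}^N\int_{Q_j}\rho^2\ \le\ 2\int_{\R^2}\rho^2 .
$$
Summing over $j$ and over the blocks, and using $\|u\|_2=1$, we obtain
\begin{equation}\label{sum}
  \int_{\R^2}\rho^2=\sum_{j=1}^N\int_X\rho(\bx_j)|u|^2\,dx
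  \ \le\ 4T+\frac92\int_X\sum_{j=1}^N\frac{|u|^2}{\ell_j^2}\,dx
  +\frac12\int_{\R^2}\rho^2 .
\end{equation}
For $N\ge2$ the middle term on the right is at most $18T/\sigma$, by
Proposition~\ref{prop:exclusion}. For $N=1$ it equals
$\frac92\ell(Q_0)^{-2}$, which tends to zero as $Q_0$ is enlarged. In
both cases
$$
  \int_{\R^2}\rho^2\ \le\ \Big(8+\frac{36}{\sigma}\Big)T
  \ \le\ \frac{44}{\sigma}\,T .
$$

A general normalized $u\in\Dc^N_\alpha$ is a limit, in the form norm, of
normalized functions in $\Cc^N$. Their kinetic energies converge to $T$.
Their densities converge to $\rho$ in $L^1$, hence almost everywhere
along a subsequence, and \eqref{kinetic} follows from Fatou's lemma.

Finally, the left side of \eqref{potential} is at least
$T-\int V_-\rho$. Thus \eqref{potential} follows from \eqref{kinetic}
and the pointwise bound
$V_-\rho\le\frac{\sigma}{44}\rho^2+\frac{11}{\sigma}V_-^2$.
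\end{proof}

\begin{rem}
The condition on the numerator of $\alpha$ in \cite{LS13} arises from
exchanges that enclose $n$ further particles, for which the phase is
$e^{i\pi\alpha(2n+1)}$. Above, two particles are exchanged only inside a
cell that contains no others. Only $n=0$ occurs, and so the arithmetic
of $\alpha$ plays no role.
\end{rem}

\end{document}
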